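# When can sample average approximation be beaten? Sharp limits and a distribution-free Stein paradox

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gotoh, Kim and Lim showed that a robust or optimistic variant of sample average approximation (SAA) lowers the expected out-of-sample cost by order $n^{-2}$, if its parameter is chosen using the unknown distribution. We determine what arbitrary decision rules can gain without that knowledge. For smooth strongly convex losses on a compact data space, we find the exact second-order Bayes gain for every prior and the exact minimax gain for every closed class of distributions. We also characterize all attainable gain profiles.

One explicit robust rule, with no optimism and no oracle, eventually beats SAA at every distribution for which robustness moves the solution to first order. A gain of exact order $n^{-2}$, with no loss of that order elsewhere, is impossible for one decision variable. It becomes possible when any three nontrivial one-variable problems are solved jointly. For generic finite-scenario problems it is already possible with two variables.

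## 1. Background

We wish to minimize $F(x,P)=\int f(x,y)\,P(dy)$ over $x\in\mathbb R^d$, given an i.i.d. sample $Y=(Y_1,\dots,Y_n)$ from an unknown $P$. SAA returns the minimizer $\hat x$ of $F(\cdot,\hat P)$, where $\hat P$ is the empirical distribution. A *rule* is any measurable map $A$ from samples to $\mathbb R^d$. Its *gain* over SAA is
$$G_n(A,P)=E_P\big[F(\hat x,P)-F(A(Y),P)\big].$$

The best previous results known to me are the following.

* **Gains with an oracle.** Gotoh, Kim and Lim [11] obtain a gain of order $n^{-2}$ from distributionally robust optimization (DRO) or its optimistic counterpart. The sign and size of their parameter depend on $P$. They note that calibration is difficult and that optimism costs robustness. Anderson and Philpott [1] study quadratic losses.
* **First-order limits.** Lam [13] and Lam and Wang [14] show that broad families of perturbations of SAA cannot improve the leading $n^{-1}$ term of the regret without side information. First-order local minimax theories appear in [9, 20]. These results do not determine the best second-order gain.
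* **Stein effects in optimization.** Stein's paradox [19] has been studied for Gaussian data with linear or quadratic losses [2, 7], and for pooling a large number of problems [12].
* **Second-order estimation theory.** Brown [4] linked admissibility to recurrence. Levit [15, 16] and Bickel [3] linked parametric second-order minimax risk to elliptic eigenvalue problems. Second-order admissibility, including a threshold at dimension three, was studied for parametric models in [6, 10]. Levit [17] considered nonparametric linear functionals. These works supply the viewpoint used here.

In our problem the unknown is an arbitrary distribution, but a decision probes only $d$ directions in the space of distributions. Those directions generally do not fit together into $d$-parameter models. This is the main difficulty, and it is why the threshold can fall to two.

## 2. Results

### Setting

The data space $\mathcal Y$ is compact metric. The loss $f$ is $C^\infty$ in $x$, it and all its $x$-derivatives are jointly continuous, and $\nabla^2f\succeq\mu\,\mathrm{Id}$ with $\mu>0$.

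Let $\mathcal P$ be the compact space of all distributions on $\mathcal Y$, with the weak topology. Write $Pk=\int k\,dP$. The minimizers $x(P)$ of $F(\cdot,P)$ lie inside a fixed closed ball $\mathcal X$. Evaluating $f$ and its derivatives at $x(P)$, set
$$v=Pf,\qquad g_P(y)=\nabla f(x(P),y),\qquad H=P\nabla^2f,$$
$$\Sigma=P(gg^\top),\qquad \beta=P(fg),\qquad m=P(\nabla^2f\,H^{-1}g).$$
Note that $Pg_P=0$. Put $L=\max_P\|H(P)\|$.

Let $\mathcal C$ consist of the continuous $w:\mathcal P\to\mathbb R$ with a jointly continuous influence function $D_yw(P)$. This means that $\int D_yw(P)\,P(dy)=0$ and
$$w(Q)-w(P)=\int_0^1\!\!\int D_yw\big(P+t(Q-P)\big)\,(Q-P)(dy)\,dt .$$
The implicit function theorem gives $D_yx=-H^{-1}g_P(y)$. By the chain rule, the entries of $x,v,H^{\pm1},\Sigma,\beta,m$ belong to $\mathcal C$. So do smooth functions of finitely many moments $Pk$, with $k$ continuous. Hence $\mathcal C$ is dense in $C(\mathcal P)$ and contains bump functions.

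For $w\in\mathcal C$, $b\in\mathcal C^d$ and a prior $\Pi$ (a probability measure on $\mathcal P$), define
$$Vw=\int g_P(y)\,D_yw(P)\,P(dy),\qquad \operatorname{div}b=\sum_{j=1}^dV_jb_j-m\cdot b,$$
$$\Gamma_b=\operatorname{div}b-\tfrac12b^\top Hb,\qquad I(\Pi)=\sup_{b\in\mathcal C^d}\int\Gamma_b\,d\Pi\in[0,\infty].$$

A continuous $\gamma:\mathcal P\to\mathbb R$ is *attainable* if some sequence of rules satisfies
$$G_n(A_n,P)\ge\frac{\gamma(P)-o(1)}{n^2}\qquad\text{uniformly in }P\in\mathcal P .$$

### The exact limit for all rules

**Theorem 1.**

(a) For $b\in\mathcal C^d$, the rule $\hat x+b(\hat P)/n$ satisfies $n^2G_n\to\Gamma_b$ uniformly on $\mathcal P$.

(b) For every prior $\Pi$,
$$\lim_{n\to\infty} n^2\sup_A\int G_n(A,P)\,\Pi(dP)=I(\Pi).$$

(c) For every nonempty closed $K\subset\mathcal P$ and continuous $\gamma$,
$$\lim_{n\to\infty}\sup_A\inf_{P\in K}\big[n^2G_n(A,P)-\gamma(P)\big]
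=\sup_b\min_K(\Gamma_b-\gamma)
=\min_{\Pi(K)=1}\Big[I(\Pi)-\int\gamma\,d\Pi\Big].$$

(d) A continuous $\gamma$ is attainable if and only if
$$\int\gamma\,d\Pi\le I(\Pi)\quad\text{for every prior }\Pi.\tag{1}$$

No smoothness is assumed of the rules, the prior or the class $K$. When $\mathcal Y$ is finite and $\Pi$ has density $u^2$ in log-odds coordinates, with $u\in C_c^\infty$, integration by parts gives $I(\Pi)=2\int (Vu)^\top H^{-1}Vu$. Thus (1) is a Hardy inequality for a degenerate operator.

Write $\Lambda(K)$ for the limit in (c) with $\gamma=0$, and put $K_\varepsilon(P_0)=\{P:e^{-\varepsilon}P_0\le P\le e^\varepsilon P_0\}$.

**Corollary 2.** We have $\Lambda(K_\varepsilon(P_0))\le C/\varepsilon^2$, with $C$ depending only on $f$. If $\Sigma(P_0)\ne0$, this value is positive for small $\varepsilon$. Also, $\Lambda(K)>0$ for every closed $K$ on which $\Sigma$ is nonsingular.

So $n^{-2}$ is the exact order of the best guaranteed gain, even when the likelihood ratio to a known $P_0$ is confined to a small fixed interval. If $\Sigma(P_0)=0$, SAA is exact at $P_0$.

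### Robustness alone beats SAA

Let $\phi:[0,\infty)\to[0,\infty]$ be convex, lower semicontinuous and $C^3$ near $1$, with $\phi(1)=0$ and $\phi''(1)=1$. For $\delta>0$, the DRO decision of [11] is
$$\hat x_\delta=\arg\min_x\max_{Q\ll\hat P}\big\{F(x,Q)-\delta^{-1}\hat P\phi(dQ/d\hat P)\big\}.$$

**Theorem 3.** There are constants $k_0,C$, depending only on $f$ and $\phi$, with the following property. Let $k_0\le k_n=o(\sqrt{\log n})$, and use $\hat x_\delta$ with
$$\delta=\lambda_n(\hat P)/n,\qquad \lambda_n(P)=\exp\big(-k_n^2-k_nv(P)\big).$$
Then, for all large $n$ and all $P$,
$$\left|\frac{n^2G_n(\hat x_\delta,P)}{\lambda_n(P)}-k_n\,\beta^\top H^{-1}\beta\right|\le C .$$

If $k_n\to\infty$, this single rule eventually beats SAA at **every** $P$ with $\beta(P)\neq0$, by $n^{-2-o(1)}$. Its loss anywhere else is $o(n^{-2})$. On a closed class where $\beta\ne0$, a large constant $k_n$ gives a gain of order $n^{-2}$.

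The oracle parameter in [11] also requires $\beta\ne0$. Here $\delta$ is always positive, so the loss of robustness caused by optimism never arises. The rule is simply more pessimistic when the in-sample cost looks better.

### Stein's paradox for SAA

Define the *Stein set*
$$\mathcal U=\{P:\ \gamma(P)>0\text{ for some attainable }\gamma\ge0\}.$$
It is open. By (1), a suitable countable convex combination gives one attainable $\gamma\ge 0$ that is positive throughout $\mathcal U$. A single sequence of rules therefore gains order $n^{-2}$ at every $P\in\mathcal U$ and loses at most $o(n^{-2})$ anywhere.

**Theorem 4.**

(a) *Separate problems.* Let $f(x,y)=\sum_{j=1}^df_j(x_j,y_j)$ on $\mathcal Y=\prod_j\mathcal Y_j$. Call problem $j$ nontrivial if the minimizer of $f_j(\cdot,y_j)$ depends on $y_j$.

* If $d=1$, then $\mathcal U$ is empty.
* If $d=2$, then $\mathcal U$ contains no product distribution.
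* If at least three problems are nontrivial, then $\mathcal U$ contains every distribution of full support, whatever the dependence between coordinates.

(b) *Linear uncertainty.* If $f(x,y)=f_0(x)-x\cdot Z(y)+f_1(y)$, then $\mathcal U=\{P:\operatorname{rank}\Sigma(P)\ge3\}$.

(c) *Generic problems.* Let $d\ge2$ and $d+3\le|\mathcal Y|<\infty$. For an open dense set of losses, in the topology of uniform $C^2$ perturbations, $\mathcal U$ contains every distribution of full support.

(d) *Dimension alone is not enough.* For every $d$ there is a loss on $\{-1,1\}^d$ for which the uniform distribution has nonsingular $\Sigma$ but is not in $\mathcal U$.

An explicit two-variable loss with the conclusion of (c) is the ridge-logistic loss
$$f(x,y)=\tfrac12|x|^2+\log(1+e^{x\cdot y}),\qquad y\in\{(\pm1,0),(1,-1),(2,-1),(3,-1)\}.\tag{2}$$

## 3. Preliminaries

**Divergence identities.** Put $h(P,z)=b(P)\cdot g_P(z)$. The formula for $D_yx$ gives
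$$\operatorname{div}b=\int D_yh(P,z)\big|_{z=y}\,P(dy),\qquad \operatorname{div}(wb)=w\operatorname{div}b+b\cdot Vw.\tag{3}$$

For $\theta\in C(\mathcal Y)$ let $P^\theta=e^\theta P/Pe^\theta$. Along a differentiable curve $\theta_t$, the derivative of $w(P^{\theta_t})$ is $\int D_yw\;\dot\theta_t(y)\,P^{\theta_t}(dy)$.

Suppose that $\nabla f(x,y)=\nabla\psi_0(x)+\sum_kZ_k(y)\nabla\psi_k(x)$ on $\mathcal X$, and let $P_t=P^{\sum_k t_kZ_k}$. Then (3) gives
$$\operatorname{div}b(P_t)=\sum_k\partial_{t_k}\big[b(P_t)\cdot\nabla\psi_k(x(P_t))\big].\tag{4}$$
Infinite sums are allowed if $\sum_k\|Z_k\|_\infty\|\psi_k\|_{C^2}<\infty$.

**Moment bounds.** Write $X_n=O_*(r_n)$ if $\sup_P\|X_n\|_{L^q(P^n)}=O(r_n)$ for every finite $q$. If $k(x,y)$ and $\nabla_xk$ are continuous, then
$$\sup_{x\in\mathcal X}|(\hat P-P)k(x,\cdot)|=O_*(n^{-1/2}).\tag{5}$$
To see this, apply Hoeffding's inequality to $k$ and $\nabla_xk$ at each $x$, and use the embedding $W^{1,q}(\mathcal X)\subset C(\mathcal X)$ for $q>d$.

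Strong convexity now gives $\hat x-x(P)=O_*(n^{-1/2})$. Taylor's formula improves this to $\hat x-x(P)=-H^{-1}\hat Pg_P+O_*(n^{-1})$. Expanding the identity $\nabla F(\hat x,P)=-(\hat P-P)\nabla f(\hat x,\cdot)$ then yields
$$\nabla F(\hat x,P)=-M\,\hat Pg_P+O_*(n^{-3/2}),\tag{6}$$
where
$$M=\mathrm{Id}-\Delta H^{-1},\qquad \Delta=(\hat P-P)\nabla^2f(x(P),\cdot)=O_*(n^{-1/2}).$$

**The score of a prior.** Suppose $I(\Pi)<\infty$. Replacing $b$ by its scalar multiples shows that
$$\Big(\int\operatorname{div}b\,d\Pi\Big)^2\le2I(\Pi)\int b^\top Hb\,d\Pi .$$
By the Riesz representation theorem and the density of $\mathcal C$, there is $s\in L^2(\Pi;\mathbb R^d)$ such that
$$\int\operatorname{div}b\,d\Pi=\int b\cdot s\,d\Pi\quad(b\in\mathcal C^d),\qquad I(\Pi)=\tfrac12\int s^\top H^{-1}s\,d\Pi.\tag{7}$$

## 4. Proof of Theorem 1 and Corollary 2

**Part (a).** Taylor's formula gives, uniformly in $P$,
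$$n^2G_n=-nE_P\big[b(\hat P)\cdot\nabla F(\hat x,P)\big]-\tfrac12b^\top Hb+o(1).$$
Let $Y_0$ be a further independent observation, and put $Q_t=\hat P+t(\delta_{Y_0}-\delta_{Y_1})/n$. By exchangeability, the expectation above equals $E\,h(Q_1,Y_1)$. Also $E\,h(Q_0,Y_1)=0$, since $\hat Pg_{\hat P}=0$. Hence
$$nE_P\big[b(\hat P)\cdot\nabla F(\hat x,P)\big]=E\int_0^1(D_{Y_0}h-D_{Y_1}h)(Q_t,Y_1)\,dt.\tag{8}$$
Now $Q_t\to P$ in probability, uniformly in $P$ and $t$, and $Dh$ is uniformly continuous. The $Y_0$ term tends to zero because influence functions are centered. The other term tends to $-\operatorname{div}b$ by (3).

**Part (b).** Part (a) shows that the lower limit is at least $I(\Pi)$. For the upper bound we may assume $I(\Pi)<\infty$. The argument extends the posterior integration by parts familiar from exponential families [8].

Fix a continuous $\tau:\mathcal Y^n\to\mathbb R$ and a vector $e$. We apply (7) to
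$$b(P)=E_P\big[\tau(Y)\,M^\top e\big],$$
which belongs to $\mathcal C^d$. Differentiating both the product measure and the matrix $M$ gives
$$\operatorname{div}b=E_P\Big[\tau\;e\cdot\Big(nM\hat Pg_P+\sum_j(V_jM)e_j-Mm\Big)\Big].$$
Here $e_j$ is the $j$th basis vector, and $V_jM$ is computed with the sample held fixed.

By (5), $V_j\Delta=-P(g_j\nabla^2f)+O_*(n^{-1/2})$. Therefore
$$\sum_j(V_jM)e_j=m+O_*(n^{-1/2}),\qquad Mm=m+O_*(n^{-1/2}).$$
The two leading terms cancel. Together with (6), this gives
$$\operatorname{div}b=E_P\big[\tau\;e\cdot(-n\nabla F(\hat x,P)+r_n)\big],$$
where $r_n=O_*(n^{-1/2})$ does not depend on $\tau$ or $e$.

Now draw $P$ from $\Pi$ and then $Y$ from $P^n$. Let $\bar P=E[P\mid Y]$ and $z=\nabla F(\hat x,\bar P)$. Since $\tau$ and $e$ are arbitrary, (7) implies
$$nz=E[r_n-Ms\mid Y]=-E[s\mid Y]+o_{L^2}(1).\tag{9}$$
The last step uses $E|(M-\mathrm{Id})s|^2=O(1/n)$, which follows by conditioning on $P$.

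Given $Y$, the expected gain of any rule is at most $F(\hat x,\bar P)-F(x(\bar P),\bar P)$. Put $u=x(\bar P)-\hat x$. By Taylor's formula this bound equals
$$-z\cdot u-\tfrac12u^\top\tilde Hu\le\tfrac12z^\top\tilde H^{-1}z,$$
where $\tilde H\succeq\mu\,\mathrm{Id}$ is a $Y$-measurable average of $\nabla^2F(\cdot,\bar P)$ on the segment from $\hat x$ to $x(\bar P)$.

We have $\tilde H\to H(P)$ in probability. Indeed $|u|\le|z|/\mu\to0$ and $\hat x\to x(P)$. Moreover, (5) and conditional Jensen show that $(\bar P-\hat P)\nabla^2f$ and $(\hat P-P)\nabla^2f$ tend to zero uniformly on $\mathcal X$, in probability.

By (9), conditional Jensen and dominated convergence,
$$n^2\sup_A\int G_n\,d\Pi\le\tfrac12E\big[s^\top\tilde H^{-1}s\big]+o(1)\longrightarrow I(\Pi).$$

**Parts (c) and (d).** The quantity $\int(\Gamma_b-\gamma)\,d\Pi$ is concave in $b$. It is continuous and affine in $\Pi$, which ranges over a compact convex set. Ky Fan's minimax theorem allows $\sup_b$ and $\min_\Pi$ to be exchanged, giving the second equality in (c). Part (a) bounds the lower limit from below by this common value, and part (b) bounds the upper limit from above by it. Part (d) is the case $K=\mathcal P$. ∎

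**Proof of Corollary 2.** Multiply $f$ by a cutoff equal to one near $\mathcal X$, and take its Fourier series in $x$ on a large cube. This gives $f=\sum_{k\ge1}Z_k(y)\psi_k(x)$ on $\mathcal X$, where $\|\psi_k\|_{C^2}\le Ck^2$ and $\|Z_k\|_\infty$ decays faster than any power of $k$.

Let $X_k$ be i.i.d. with density $u^2$, where $u\in C_c^\infty(-1,1)$. Set $t_k=c\,\varepsilon k^4X_k$, with $c>0$ chosen so that $c\sum_k k^4\|Z_k\|_\infty\le\frac12$. The law $\Pi$ of the tilt $P_t$ of $P_0$ is supported on $K_\varepsilon(P_0)$. Integrating (4) by parts in each $t_k$ gives
$$\Big|\int\operatorname{div}b\,d\Pi\Big|\le\frac C\varepsilon\sum_kk^{-2}\,\|b\|_{L^2(\Pi)} .$$
Hence $I(\Pi)\le C/\varepsilon^2$.

For positivity, suppose that $Vx_j=-\Sigma H^{-1}e_j$ does not vanish on $K$ for some $j$. This holds in both stated cases. For $b=te^{kx_j}Vx_j$, (3) gives
$$\operatorname{div}b=te^{kx_j}\big(k|Vx_j|^2+\operatorname{div}Vx_j\big).$$
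Taking $k$ large and then $t>0$ small makes $\min_K\Gamma_b>0$. ∎

## 5. Proof of Theorem 3

Put $\pi=-H^{-1}\beta$. The DRO problem has a saddle point $(\hat x_\delta,Q)$, so $\hat x_\delta=x(Q)\in\mathcal X$. For small $\delta$, the Lagrange conditions give
$$\frac{dQ}{d\hat P}=(\phi')^{-1}\big(\delta(f-c)\big)=1+\delta(f-\hat Pf)+O(\delta^2).$$
Here $f=f(\hat x_\delta,\cdot)$, and the normalizing constant $c$ lies between $\min f$ and $\max f$. Substitute this into $\nabla F(\hat x_\delta,Q)=0$. Strong convexity first gives $\hat x_\delta-\hat x=O(\delta)$, and then
$$\hat x_\delta=\hat x+\delta\,\pi(\hat P)+O(\delta^2),$$
uniformly over samples.

Take $k_0=\max|v|$, so that $\lambda_n\le1$. With $b=\lambda_n\pi$, we obtain
$$n^2G_n=-nE_P\big[b(\hat P)\cdot\nabla F(\hat x,P)\big]+O\big(E_P\lambda_n(\hat P)\big).$$
Apply the exact identity (8). We have $D_yv(Q)=f(x(Q),y)-v(Q)$, and
$$D_yh(Q,z)=\lambda_n(Q)\big[-k_n\,D_yv(Q)\;\pi(Q)\cdot g_Q(z)+O(1)\big].$$

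By (5), replacing $Q_t$ by $P$ changes $v$, $D_yv$, $\pi$ and $g$ by $O_*(n^{-1/2})$, uniformly in $t,y,z$. In particular,
$$\lambda_n(Q_t)/\lambda_n(P)=1+O_*(k_ne^{Ck_n}n^{-1/2}).$$
These errors tend to zero even after multiplication by $k_n$. Finally,
$$E\big[(D_{Y_0}v-D_{Y_1}v)\,g_P(Y_1)\big]=-\beta.$$
Therefore $n^2G_n=\lambda_n(P)\,[-k_n\,\pi\cdot\beta+O(1)]$, as claimed. ∎

**Remark (estimating the oracle parameter can fail).** For constant $t$, the gain of $b=t\pi$ is $t\operatorname{div}\pi-\frac12t^2\pi^\top H\pi$. This is the quadratic optimized in [11]. Using its maximizer $t^*(\hat P)$ adds the term $\pi\cdot Vt^*$, which has the same order.

For example, take $f=\frac12(x-y)^2$, Bernoulli$(p)$ data and $z=1-2p$. Then $V=-p(1-p)\partial_p$ and $b=t^*\pi=(1-3z^2)/(2z)$, so
$$\Gamma_b=-p(1-p)(3+z^{-2})-\tfrac12b^2<0 .$$
After a cutoff near $p=\frac12$, this correction loses to SAA at every $p\in(0,1)$ outside the cutoff region.

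## 6. An escape lemma

To prove (1), we move mass along the directions $V_j$ and spread it out. The idea comes from finite-energy flow criteria for transience [18].

**Flows.** Let $c\in\mathcal C^d$ satisfy $\operatorname{div}c\in\mathcal C$, and put $h(P,\cdot)=c(P)\cdot g_P$. The equation
$$\dot\theta=h(P^\theta,\cdot),\qquad\theta_0=0,$$
in $C(\mathcal Y)$ has a bounded, globally Lipschitz right side. It defines a continuous flow $\Phi_tP=P^{\theta_t}$, $t\in\mathbb R$, along which $\dot w=c\cdot Vw$.

Composition with $\Phi_t$ preserves $\mathcal C$. Indeed, the variation $\vartheta$ of $\theta_t$ in a direction $\nu=Q-P$ solves the linear equation
$$\dot\vartheta=\int D_yh(\Phi_tP,\cdot)\,\frac{e^{\theta_t(y)}}{Pe^{\theta_t}}\,\big[\vartheta(y)P(dy)+\nu(dy)\big].$$
Its kernel is jointly continuous and bounded on bounded time intervals. Picard iteration therefore gives a jointly continuous influence function.

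The *Jacobian* of $\Phi_t$ is $J_t(P)=\exp\int_0^t\operatorname{div}c(\Phi_rP)\,dr$. The *transport* of $w\in\mathcal C$ is $w_t=(w/J_t)\circ\Phi_{-t}$. It belongs to $\mathcal C$, and by (3) it satisfies $\partial_tw_t=-\operatorname{div}(w_tc)$.

A *move* $T$ is a finite concatenation of such flows, rescaled to take unit time. Moves are invertible, and Jacobians multiply under composition. Let $w_t$ now denote transport by repeating $T$. For $w\ge0$ and $I(\Pi)<\infty$, put $a(t)=\int w_t\,d\Pi$. By (7),
$$|a'(t)|\le C\sqrt{a(t)}\,\Big(\int w_t|s|^2d\Pi\Big)^{1/2}.$$
Integrating and applying Cauchy–Schwarz in time gives
$$\big|\sqrt{a(t)}-\sqrt{a(0)}\big|\le C\Big(t\;I(\Pi)\,\sup_P\int_0^tw_r(P)\,dr\Big)^{1/2},\tag{10}$$
where $C$ depends only on $T$ and $f$.

One consequence is that **$TP\in\mathcal U$ implies $P\in\mathcal U$**. Take an attainable $\gamma\ge0$ with $\gamma(TP)>0$, and a bump $w$ at $P$ with $w_1\le\gamma$. Then (10) and (1) give $\int w\,d\Pi\le C\,I(\Pi)$, so $w/C$ is attainable.

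**Lemma 5.** For every $C_0\ge1$ there is $\varepsilon>0$ with the following property. Let $\Omega\subset\mathcal P$ be open, let $T_1,T_2,T_3$ be moves mapping $\Omega$ into itself, and let $\ell_1,\ell_2,\ell_3:\Omega\to\mathbb R$ be continuous. Suppose that on $\Omega$:

1. every power $T_j^t$, $t\in\mathbb N$, has Jacobian at least $1/C_0$;
2. $1\le\ell_j\circ T_j-\ell_j\le C_0$;
3. $|\ell_i\circ T_j-\ell_i|\le\varepsilon$ for $i\ne j$.

Then $\Omega\subset\mathcal U$.

The moves need not commute.

*Proof.* Put $C_1=C_0(4C_0+4)$. Choose an integer $R>C_1$, and let $\varepsilon=R^{-2}$. Fix a nonnegative $W_0\in\mathcal C$ with compact support in $\Omega$. Let $B$ bound $|\ell_1|,|\ell_2|,|\ell_3|$ on that support.

Use the three moves cyclically. At stage $k\ge1$, apply the current move $t_k$ times, where $t_k$ is uniform on $\{0,\dots,R^k-1\}$. Let $W_k$ be the average of the resulting transports of $W_{k-1}$. We claim that
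$$\sup W_k\le C\,(C_1R^{-3})^k.\tag{11}$$

Fix an endpoint $P$. We count the tuples $(t_1,\dots,t_k)$ that lead from the support of $W_0$ to $P$, working backwards. Once $t_k,\dots,t_{i+1}$ are fixed, the point at the end of stage $i$ is determined.

Suppose stage $i$ uses $T_j$. The preceding two stages used the other moves. So at the start of stage $i$,
$$|\ell_j|\le B+C_0\sum_{1\le r\le i-3}R^r+\varepsilon(R^{i-2}+R^{i-1})\le B+(2C_0+2)R^{i-3}.$$
By hypothesis 2, different possible values of $t_i$ give starting values of $\ell_j$ at least one apart. Thus $t_i$ has at most $1+2B+(4C_0+4)R^{i-3}$ possible values, out of $R^i$.

Multiplying over $i$, the fraction of tuples that contribute at $P$ is at most $C\big((4C_0+4)R^{-3}\big)^k$. By hypothesis 1, each contributes at most $C_0^k\sup W_0$. This proves (11).

Now let $I(\Pi)<\infty$ and $a_k=\int W_k\,d\Pi$. For transport by the move of stage $k$,
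$$\int_0^{R^k}(W_{k-1})_r\,dr=R^k\int_0^1(W_k)_r\,dr\le CR^k\sup W_k .$$
Apply (10) with $w=W_{k-1}$. Since $a_k$ is an average of values $a(t)$ with $t<R^k$,
$$|\sqrt{a_k}-\sqrt{a_{k-1}}|\le CR^k\sqrt{I(\Pi)\sup W_k}\le C\,(C_1/R)^{k/2}\sqrt{I(\Pi)} .$$
These bounds are summable, and $a_k\to0$ by (11). Hence $\int W_0\,d\Pi\le C\,I(\Pi)$, with $C$ independent of $\Pi$. By Theorem 1(d), $W_0/C$ is attainable. Since $W_0$ may be a bump at any point of $\Omega$, the lemma follows. ∎

The negative results use the following test.

**Lemma 6.** Let $(P_t)_{t\in\mathbb R^r}$ be a $C^1$ family of tilts. Suppose a positive $C^1$ function $\rho$ and a $C^1$ matrix function $B$ satisfy
$$\rho(t)\operatorname{div}b(P_t)=\nabla_t\cdot\big(\rho(t)B(t)b(P_t)\big)\qquad(b\in\mathcal C^d).$$
Then every attainable $\gamma$ satisfies
$$\int\gamma(P_t)\,u^2\rho\,dt\le\frac2\mu\int|B^\top\nabla u|^2\rho\,dt\qquad(u\in C_c^1(\mathbb R^r)).$$

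*Proof.* Normalize $u^2\rho\,dt$ to be a prior. Integration by parts gives
$$\int\Gamma_b\,u^2\rho\,dt\le\int\big(-2u\,b\cdot B^\top\nabla u-\tfrac\mu2u^2|b|^2\big)\rho\,dt .$$
Complete the square and use (1). ∎

For $r\le2$ there are functions $u\in C_c^1$, equal to one on the unit ball, with arbitrarily small $\int|\nabla u|^2$. So if $r\le2$ and $B$, $\rho$, $1/\rho$ are bounded, Lemma 6 shows that $P_0\notin\mathcal U$.

## 7. Proof of Theorem 4

### (a) Separate problems

Primes denote derivatives in $x_j$. Consider the flow of the constant field $e_j$, whose divergence is $-m_j$. Along it,
$$\dot x_j=-\frac{\Sigma_{jj}}{H_{jj}}\le0,\qquad \frac d{dt}\log H_{jj}=m_j+\frac{Pf_j'''}{H_{jj}}\,\dot x_j .$$
Since $x_j$ is monotone and bounded,
$$\Big|\int_0^tm_j(\Phi_rP)\,dr\Big|\le C\qquad\text{for all }t\in\mathbb R,\ P\in\mathcal P.\tag{12}$$

Suppose $d\le2$ and $P_0$ is a product distribution, which is automatic for $d=1$. The $j$th flow changes only the $j$th factor. Running it for time $t_j$ gives a family $P_t$ on which $V_j=\partial_{t_j}$ and $m_j$ depends only on $t_j$. Lemma 6 applies with $B=\mathrm{Id}$ and $\rho=\exp\big(-\sum_j\int_0^{t_j}m_j\big)$. By (12), $\rho$ and $1/\rho$ are bounded. Hence $P_0\notin\mathcal U$.

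Now suppose problems $1,2,3$ are nontrivial. Let $T_j$ be the time-one flow of $e_j$. Hypothesis 1 of Lemma 5 follows from (12).

Let $y_j^-$ and $y_j^+$ give the smallest and largest individual minimizers $x_j^-<x_j^+$ of problem $j$. Every $x_j(P)$ lies between them. On that interval,
$$f_j'(x,y_j^-)-f_j'(x,y_j^+)\ge\mu(x_j^+-x_j^-)>0.$$
Choose $y^0\in\mathcal Y$ with first three coordinates $y_1^+,y_2^+,y_3^+$. Obtain $y^j$ from it by replacing $y_j^+$ with $y_j^-$. Take continuous bumps $\chi_j\ge0$ at $y^j$, and set
$$\Omega=\{P:P\chi_j>0\text{ for }0\le j\le3\},\qquad \ell_j=\kappa\log\frac{P\chi_j}{P\chi_0},$$
where $\kappa\mu(x_j^+-x_j^-)\ge2$ for $j=1,2,3$. The set $\Omega$ is open and invariant. Along the flow of $e_i$,
$$\dot\ell_j=\kappa\big[f_i'(x_i,y^j_i)-f_i'(x_i,y^0_i)\big]+o(1),$$
uniformly on $\Omega$ as the supports of the bumps shrink. The leading term is zero if $i\ne j$. If $i=j$, it lies between $2$ and a fixed constant.

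We may therefore fix $C_0$ first and then shrink the bumps until hypotheses 2 and 3 hold. Thus $\Omega\subset\mathcal U$, and $\Omega$ contains every distribution of full support. ∎

### (b) Linear uncertainty

Here $\Sigma=\operatorname{Cov}_PZ$. For $P_t=P^{t\cdot Z}$, identity (4) reads $\operatorname{div}b=-\nabla_t\cdot b$.

If $\Sigma(P)=0$, the point mass at $P$ has $I=0$, so $P\notin\mathcal U$. If the rank is $r\in\{1,2\}$, rotate coordinates so that $Z_{r+1},\dots,Z_d$ are $P$-a.s. constant. Lemma 6, with $\rho=1$, again gives $P\notin\mathcal U$.

If the rank is at least three, some three coordinates of $Z$ have nonsingular covariance. Call this subvector $\tilde Z$, and from now on tilt only by $\tilde Z$. We construct the rule by averaging a superharmonic function, in the manner of Stein [19].

Put $\omega(P)=\det\operatorname{Cov}_P\tilde Z$. For every $P$,
$$\int_{\mathbb R^3}\omega(P_a)\,da\le\operatorname{vol}\big(\operatorname{conv}\tilde Z(\mathcal Y)\big).\tag{13}$$
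Indeed, either the integrand vanishes identically, or it is the Jacobian of the injective map $a\mapsto P_a\tilde Z$.

Let $\Psi(a)=(1+|a|^2)^{-1/2}$, whose Laplacian is $-3\Psi^5$. Choose nonnegative $\Psi_R\in C_c^\infty$ converging uniformly to $\Psi$, together with two derivatives. Define
$$U_R(P)=1+\int\Psi_R(a)\,\omega(P_a)\,da,\qquad b_R(P)=-\frac{\int\nabla\Psi_R(a)\,\omega(P_a)\,da}{L\,U_R(P)},$$
with the other $d-3$ components of $b_R$ equal to zero. Then $b_R\in\mathcal C^d$, and along tilts $b_R=\nabla_tU_R/(LU_R)$. Consequently
$$\Gamma_{b_R}\ge-\frac{\Delta_tU_R}{LU_R}+\frac{|\nabla_tU_R|^2}{2LU_R^2}\ge-\frac{\Delta_tU_R}{LU_R},$$
where $\Delta_t$ is the Laplacian in $t$. By (13), the last expression converges uniformly on $\mathcal P$ to
$$\gamma(P)=\frac{3\int\Psi(a)^5\,\omega(P_a)\,da}{L\big(1+\int\Psi(a)\,\omega(P_a)\,da\big)}.$$
This $\gamma$ is continuous, nonnegative and attainable. It is positive wherever $\omega>0$. ∎

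### (c) Generic problems

Let $\mathcal Y=\{1,\dots,N\}$ and $f_i=f(\cdot,i)$. For $S\subset\mathcal Y$ with $|S|\ge2$, fix $i_0\in S$. Split the log-odds $\log(p_i/p_{i_0})$ into $\xi$, for $i\in S\setminus\{i_0\}$, and $\eta$, for $i\notin S$. Let $q(\xi)$ be the distribution supported on $S$ with log-odds $\xi$.

**Condition (C).** There are such an $S$, a closed ball $\Xi$ with interior points $\xi^1,\xi^2,\xi^3$, and vectors $a_1,a_2,a_3\in\mathbb R^d$ such that:

* for each $\xi\in\Xi$, the gradients $g_{q(\xi)}(i)$, $i\in S$, are affinely independent;
* the three vectors $h_l=\big(a_l\cdot g_{q(\xi^l)}(i)\big)_{i\in\mathcal Y}$ vanish on $S$, are strictly negative off $S$, and are linearly independent.

We identify $h_l$ with its restriction to the complement of $S$. Steps 1 and 2 show that (C) implies the conclusion. Step 3 shows that (C) is open and dense.

**Step 1: three moves near a face of the simplex.** The flow of $c$ changes the $i$th log-odds at rate $c\cdot(g_p(i)-g_p(i_0))$. By (4), with the $Z_k$ taken to be indicators, $\operatorname{div}c$ is the Euclidean divergence of this vector field. So the Jacobians of Section 6 are ordinary Jacobians in $(\xi,\eta)$.

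Put $\zeta=e^\eta$, componentwise. Then $(\xi,\zeta)$ are smooth coordinates up to the face $\zeta=0$. Let $B(p)$ be the matrix with rows $g_p(i)-g_p(i_0)$, for $i\in S\setminus\{i_0\}$. It has full row rank for $\xi\in\Xi$ and small $\zeta$. There, put $B^+=B^\top(BB^\top)^{-1}$ and
$$c_l=B^+(\xi^l-\xi^1),\qquad \tilde c_l=(\mathrm{Id}-B^+B)a_l .$$
Extend these fields smoothly to the whole simplex. Near $\Xi\times\{0\}$, the first translates $\xi$ at velocity $\xi^l-\xi^1$, and the second leaves $\xi$ fixed.

Let $T_l$ follow $c_l$, then $\tilde c_l$, then $-c_l$, each for unit time. The speed of $\eta$ is bounded. So for $\xi$ near $\xi^1$ and $\zeta$ small, the path stays where the formulas above hold, and
$$T_l(\xi,\eta)=\big(\xi,\ \eta+k_l(\xi,\zeta)\big),$$
with $k_l$ smooth up to $\zeta=0$. At $\zeta=0$, the outward and return legs cancel. Also $Ba_l=0$ at $q(\xi^l)$. Therefore $k_l(\xi^1,0)=h_l$.

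For small $r>0$ let
$$\Omega=\{|\xi-\xi^1|<r,\ \ 0<\zeta_i<r\text{ for all }i\notin S\}.$$
On $\Omega$, every component of every $k_l$ is at most some $-\kappa<0$, with $\kappa$ independent of $r$. Thus $T_l\Omega\subset\Omega$. Each $T_l$ has Jacobian $1+O(|\zeta|)$, so every power has Jacobian at least
$$\prod_{t\ge0}(1-Cre^{-\kappa t})\ge\tfrac13$$
when $r$ is small.

Choose linear functions $\ell_j$ of $\eta$ with $\ell_j(h_l)=2$ for $j=l$ and $\ell_j(h_l)=0$ otherwise. For small $r$, Lemma 5 applies with $C_0=3$. Hence $\Omega\subset\mathcal U$.

**Step 2: every full-support distribution reaches $\Omega$.** Put $q=q(\xi^1)$, and follow the field $c(p)=\nabla F(x(p),q)$. Along this flow,
$$\frac d{dt}\sum_iq_i\log p_i=|c(p)|^2 .$$
The sum is bounded above by zero. So along some sequence of times, $p$ converges to a point $p^*$ with $c(p^*)=0$, that is, $x(p^*)=x(q)$.

It follows that $\sum_ip_i^*g_q(i)=0$. Taking the inner product with $a_1$ shows that $p^*$ is supported on $S$. Affine independence then gives $p^*=q$. The trajectory therefore enters $\Omega$, and by the consequence of (10) its starting point lies in $\mathcal U$.

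**Step 3: (C) is open and dense.** A small perturbation of the loss changes $x(q)$ and $g_q$ only slightly, uniformly in $q$. Replace $a_l$ by its projection onto the kernel of the perturbed matrix $B(q(\xi^l))$. The new $h_l$ is constant on $S$, and this constant is zero because $qg_q=0$. The other requirements are open conditions. This proves openness.

For density, note that small bump perturbations make arbitrary small changes to the gradients at finitely many points, while preserving strong convexity.

Take a boundary point $x^*$ of the compact set
$$x(\mathcal P)=\{x:\ 0\in\operatorname{conv}\{\nabla f_i(x)\}_i\}.$$
At $x^*$, zero is not interior to the convex hull. So some $a\ne0$ satisfies $a\cdot\nabla f_i(x^*)\le0$ for all $i$. By Carathéodory's theorem, zero is a strictly positive convex combination of an affinely independent subfamily, indexed by $S$. These gradients lie in $a^\perp$, so $|S|\le d$. Perturb the others to make $a\cdot\nabla f_k(x^*)<0$ for $k\notin S$.

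If $S=\{i\}$, enlarge it as follows. For $k\ne i$ put $u_k=\nabla f_k(x^*)/|a\cdot\nabla f_k(x^*)|$. Since $d\ge2$, there is a nonzero $e\perp a$. After a perturbation, $e\cdot u_k$ has a unique maximizer $j$. Replace $a$ by $e+(e\cdot u_j)a$. Change $\nabla f_i(x^*)$ from zero to a small negative multiple of $\nabla f_j(x^*)$. Then $S=\{i,j\}$ has all the preceding properties.

We now have $2\le|S|\le d$ and $x^*=x(q(\xi^*))$ for some $\xi^*$. Affine independence persists on a small ball $\Xi$ around $\xi^*$. It makes $\xi\mapsto x(q(\xi))$ injective there, since barycentric coordinates are unique.

Choose three distinct points $\xi^l$ near $\xi^*$, and let $a_l$ be the projection of $a$ onto $\ker B(q(\xi^l))$. The vectors $h_l$ vanish on $S$ and are negative off $S$. Perturbing $f_k$, for $k\notin S$, at the three distinct points $x(q(\xi^l))$ varies their nonzero entries independently. Since $N-|S|\ge3$, we can make the $h_l$ linearly independent. ∎

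**The example (2).** Take $S=\{(\pm1,0)\}$ and $a_l=e_2$. On this face $x(q)=(t,0)$, where $t$ ranges over an interval, and the two gradients differ by $e_1$. The other entries of $h$ are $-1/(1+e^{-kt})$ for $k=1,2,3$. These functions are analytic and decay at different rates as $t\to-\infty$, so they are linearly independent on every interval. Three suitable values of $t$ give (C).

### (d) Dimension alone is not enough

Let $\chi$ be smooth, equal to one for $|x|\le\frac12$ and zero for $|x|\ge1$. For small $\kappa>0$, set
$$f(x,y)=\tfrac12|x|^2-\sum_{j=1}^dy_j\psi_j(x),\qquad \psi_j(x)=\kappa^{2j+1}x_j\,\chi(x/\kappa^{2j}).$$
Then $|\nabla\psi_j|\le C\kappa^{2j+1}$ and $|\nabla^2\psi_j|\le C\kappa$, so $f$ is strongly convex. At the uniform distribution $P_0$ we have $x=0$ and $\Sigma=\operatorname{diag}(\kappa^{4j+2})$.

Under the tilt $P_t=P_0^{t\cdot y}$, the minimizer satisfies $x=\sum_j\tanh(t_j)\nabla\psi_j(x)$. Suppose $\nabla\psi_j(x)\ne0$. Then $|x|\le\kappa^{2j}$, and $\nabla\psi_k(x)=\kappa^{2k+1}e_k$ for all $k<j$. The $k$th coordinate of the equation gives
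$$\kappa^{2k+1}|\tanh t_k|\le\kappa^{2j}+C\kappa^{2j+1}.$$
For small $\kappa$, this forces $|t_k|\le1$ for every $k<j$.

By (4) and Lemma 6, every attainable $\gamma\ge0$ therefore satisfies
$$\int\gamma(P_t)\,u^2\,dt\le C\sum_j\int_{|t_1|,\dots,|t_{j-1}|\le1}|\partial_ju|^2\,dt .$$
Take $u$ to be a product of one-dimensional cutoffs at scales $R_j=R^{2^{d-j}}$. The $j$th integral on the right is $O\big(R_j^{-1}\prod_{k>j}R_k\big)=O(1/R)$. Letting $R\to\infty$ gives $\gamma(P_0)=0$. ∎

## 8. Scope

**The results have to be asymptotic.** For fixed $n$, the only rule with $G_n(A,P)\ge0$ for all $P$ is SAA. This follows from the classical stepwise Bayes argument [5]. By induction on the number of distinct sample values, suppose $A$ agrees with SAA on samples whose support is a proper subset of a finite set $S$. Integrate $G_n(A,p)\ge0$ against $dp/\prod_{i\in S}p_i$. The result is a positive combination of the numbers $F(\hat x,\hat P)-F(A,\hat P)\le0$, over samples with support $S$. Hence $A=\hat x$ on those samples too.

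**What is not covered.** The proofs assume a compact data space, a fixed dimension and a smooth, strongly convex, unconstrained loss. They do not cover unbounded data, which [11] allows under its own regularity assumptions, or the piecewise linear newsvendor loss. Criterion (1) characterizes $\mathcal U$ for every loss in our setting, but I have evaluated it only in the cases of Theorem 4. An explicit description for general coupled losses on an infinite data space remains open.
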